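\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CU}{\textsc{Two-Sets Cut-Uncut}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cost}{cost}

\title{Weighted two-sets cut-uncut on planar graphs in time $n^{\Oh(\sqrt r)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\CU{} asks for a minimum cut that separates two terminal sets and leaves each of them connected. Bentert, Drange, Fomin, Golovach, and Korhonen solved the unweighted planar case by randomized algorithms running in time $2^{k}n^{\Oh(1)}$ and $4^{r+\Oh(\sqrt r)}n^{\Oh(1)}$, where $k$ is the number of terminals and $r\le k$ is the number of faces needed to cover them. We give an algorithm that runs in time $n^{\Oh(\sqrt r)}$, is deterministic, and handles arbitrary nonnegative edge weights. It rests on a structural theorem: the dual of an optimal cut consists of $\Oh(r)$ paths from a family of polynomial size that does not depend on the terminals. We also prove that a subexponential dependence on $k$ cannot be combined with a fixed polynomial in $n$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no $2^{o(k)}n^{\Oh(1)}$-time algorithm, even on unweighted planar graphs.
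\end{abstract}

\section{Introduction}

This paper is about the following problem. A \emph{cut} of a graph is a partition $(A,B)$ of its vertices, and its weight is the total weight of the edges between $A$ and $B$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Weighted} \CU\\[3pt]
\begin{tabular}{@{}lp{0.86\textwidth}}
\emph{Input:} & A graph $G$ with nonnegative integer edge weights, written in binary, and disjoint nonempty sets $S,T\subseteq V(G)$ of terminals.\\
\emph{Task:} & Find a cut $(A,B)$ of minimum weight such that $S$ lies in one component of $G[A]$ and $T$ lies in one component of $G[B]$, or report that none exists.
\end{tabular}
\end{minipage}}
\end{center}

We write $n=|V(G)|$ and $k=|S|+|T|$. For a plane graph, $r$ is the least number of faces whose boundaries contain all terminals, so $r\le k$. Running times omit a factor polynomial in the length of the input.

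The problem is NP-hard on planar graphs~\cite{gray}. Bentert, Drange, Fomin, Golovach, and Korhonen~\cite{source} gave randomized algorithms for unweighted plane graphs with running times $2^kn^{\Oh(1)}$ and $4^{r+\Oh(\sqrt r)}n^{\Oh(1)}$. They asked whether the randomization or the restriction to unweighted graphs can be avoided. Deterministic polynomial-time algorithms are known on planar graphs when $|S|=1$~\cite{bezakova} and for \textsc{Network Diversion}~\cite{diversion}, which is a special case with four terminals. Our main result is the following.

\begin{theorem}\label{thm:main}
\textsc{Weighted} \CU{} on plane graphs can be solved by a deterministic algorithm in time $n^{\Oh(\sqrt r)}$. In particular, it can be solved on planar graphs in time $n^{\Oh(\sqrt k)}$.
\end{theorem}

For every fixed $r$, this gives polynomial time with both restrictions removed. The bound is also smaller than both bounds of~\cite{source} whenever $r=\omega(\log^2n)$. It is not a fixed-parameter bound, so the randomized algorithms remain faster on unweighted graphs with small $r$.

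One would therefore like to have the running time $2^{\Oh(\sqrt k)}n^{\Oh(1)}$, or at least $2^{o(k)}n^{\Oh(1)}$. Our second result rules this out. Since the Exponential Time Hypothesis has been reported to be false~\cite{anthropic,openai}, we do not use it.

\begin{theorem}\label{thm:hard}
Consider \CU{} on unweighted planar graphs.
\begin{enumerate}
\item[(i)] If it can be solved in time $2^{k/s(k)}n^{\Oh(1)}$ for a computable, nondecreasing, and unbounded function $s$, then $\mathrm{FPT}=\mathrm{W}[1]$.
\item[(ii)] If it can be solved in time $n^{\Oh(k^{1/2-\varepsilon})}$ for some $0<\varepsilon<1/2$, then \textsc{3-SAT} with $m$ clauses can be solved in time $2^{\Oh(m^{1-2\varepsilon}\log m)}$.
\end{enumerate}
\end{theorem}

Part (i) shows that the single-exponential dependence in~\cite{source} is optimal for fixed-parameter algorithms, up to the base. (For randomized algorithms, the conclusion is a randomized fixed-parameter algorithm for \textsc{Clique}.) Part (ii) is evidence that the square root in Theorem~\ref{thm:main} is the right power, as the reported algorithms for \textsc{3-SAT} do not save a fixed power in the exponent~\cite{molter}.

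The tool behind Theorem~\ref{thm:main} is a statement about cycles, which we apply to the dual graph. Edge weights are \emph{generic} if they are positive integers and distinct edge sets have distinct weights. A path or cycle is \emph{composed of} $N$ paths if these are disjoint subpaths of it that cover its vertices.

\begin{theorem}\label{thm:structure}
Given an $n$-vertex plane triangulation $H$ with generic weights, one can compute in polynomial time a family $\F$ of $n^{\Oh(1)}$ paths with the following property. Let $S$ and $T$ be disjoint nonempty sets of faces, and let $Z$ be a set of $r$ vertices such that every face of $S\cup T$ has a vertex in $Z$. Then the shortest cycle with $S$ on one side and $T$ on the other, if there is one, is composed of $\Oh(r)$ paths from $\F$.
\end{theorem}

\medskip\noindent\textbf{Related work.}
Structural parameterizations of \CU{} on general graphs are classified in~\cite{landscape}. Biedl et al.~\cite{biedl} find shortest separating curves that are allowed to touch themselves. Our cycles must be simple, and this is the main difficulty. Running times of the form $f(r)\,n^{\Oh(\sqrt r)}$ are known for \textsc{Steiner Tree}~\cite{kisfaludi} and \textsc{Multiway Cut}~\cite{pandey} with terminals on $r$ faces. Theorems~\ref{thm:main} and~\ref{thm:hard} are analogous to results of Marx, Pilipczuk, and Pilipczuk~\cite{mpp} on planar \textsc{Steiner Tree}, where the lower bound assumed the Exponential Time Hypothesis.

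Our rerouting of three parallel parts of a cycle is closest to the one used by Gahlawat, Rathod, and Zehavi~\cite{gahlawat} to decide whether a cycle through given vertices exists. A related exchange appears in the work of Klein and Marx~\cite{kleinmarx} on \textsc{Subset TSP}. Zhao and Xiao~\cite{zhao} recently found shortest disjoint paths for any fixed number of pairs, also by limiting the cheap connections between parts of an optimal solution.

We borrow several techniques. Flows are modified by potentials on faces as in~\cite{khuller,chambers}. The recursion in Section~\ref{sec:algorithm} is the Voronoi separator method of Marx and Pilipczuk~\cite{voronoi}, and the conversion of face charges into edge costs is due to Park and Phillips~\cite{park}. That a planar cut can remember on which side of many terminals it has passed was shown by Karpov, Pilipczuk, and Zych-Pawlewicz~\cite{karpov}. Deriving $\mathrm{FPT}=\mathrm{W}[1]$ from a reduction whose parameter contains a logarithmic factor follows~\cite{aftereth,molter}.

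\medskip\noindent\textbf{Organization.}
After an outline of the proofs, Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}, Theorem~\ref{thm:main} in Section~\ref{sec:algorithm}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:applications} gives two applications, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{Outline of Theorems~\ref{thm:main}--\ref{thm:structure}}

An optimal cycle $C$ need not consist of few shortest paths, because two parts of $C$ can run side by side and obstruct each other many times. Such a pair can be recovered by a minimum-cost flow computation. Our family $\F$ consists of the paths found by polynomially many of these computations.

The central claim is that three parallel parts of $C$ cannot obstruct each other many times. An obstruction gives a cheap connection between two neighboring parts. Two connections between the first and the second part let us split $C$ into two cycles of smaller total weight. Two suitably placed connections between the second and the third part then merge these cycles again, which contradicts optimality. We use this to cut $C$ into $\Oh(r)$ pieces, each of which is recovered by a flow with one or two paths. A pair of parts that spirals around itself needs a second round of flow computations. The pieces are then assembled by a separator recursion.

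For the lower bound, we draw weighted curves through a row of terminals. A cut passes above or below each terminal and pays for the curves that it crosses. We show that two rows together can charge for any prescribed pattern of $b$ consecutive choices, using $2^{\Oh(b)}$ curves. Thus $\Oh(b)$ terminals suffice to check any constraint on $b$ bits.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]$ for an interval of integers when it is used as an index set, and $[b]=[1,b]$. The indicator of a statement $\mathcal E$ is $\mathbf 1[\mathcal E]$.

\paragraph{Graphs.}
Plane graphs are drawn on the sphere. A \emph{triangulation} is a simple plane graph whose faces are all triangles. Paths and cycles are simple, and we identify them with their vertex or edge sets when convenient. A \emph{bond} is a cut whose two sides induce connected graphs. The bonds of a connected plane graph $G$ correspond to the cycles of its dual $G^*$. Under generic weights $w$, shortest paths are unique. We denote the set of all shortest paths, including single vertices, by $\F_0$.

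For a set $Y$ of faces, $\partial Y$ is the set of edges with exactly one incident face in $Y$. Every edge set with even degrees is $\partial Y$ for exactly two sets $Y$, which are complementary. Given sets $S$ and $T$ of terminal faces, a cycle is \emph{separating} if it has $S$ on one side and $T$ on the other. An edge set is \emph{neutral} if it equals $\partial Y$ for a set $Y$ without terminal faces. A cycle obtained from a separating cycle by symmetric differences with neutral sets is separating.

\paragraph{Flows.}
A \emph{dart} is an edge with a direction. A \emph{flow} is an integer function $\phi$ on darts that changes sign under reversal, and $\|\phi\|=\sum_e w(e)|\phi(e)|$, where the sum is over edges. For an integer function $g$ on faces, the flow $\nabla g$ gives each dart the value of $g$ on its left minus the value on its right. The flows that are conserved at every vertex are exactly the flows $\nabla g$.

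\section{Shortest separating cycles}\label{sec:structure}

In this section we prove Theorem~\ref{thm:structure}. Let $H$ be a triangulation with generic weights $w$.

\subsection{The algorithm}

A \emph{linkage} consists of one or two disjoint directed paths, each with at least one edge. We identify it with its unit flow $\phi$. Let $X$ be a vertex set containing the ends of the paths. An integer function $g$ on faces is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $g$ vanishes on all faces incident with $X$, and
\item[(A2)] for every vertex $x\notin X$, the sum of $\phi-\nabla g$ over any set of consecutive darts leaving $x$ belongs to $\{-1,0,1\}$.
\end{enumerate}
The sum of $\nabla g$ in (A2) telescopes, so (A2) bounds differences $g(f)-g(f')$ for faces $f,f'$ at $x$. The zero function is admissible. The linkage is \emph{tight for $X$} if $\|\phi\|\le\|\phi-\nabla g\|$ for all admissible~$g$.

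For a family $\F$ of paths, let $\F^+$ be obtained by adding all subpaths of all linkages $\phi$ with the following property: $\phi$ is tight for a set $X$ that is the union of at most $1000$ paths of $\F$ and contains at most $20$ vertices of $\phi$. Put $\F_1=\F_0^+$ and $\F_2=\F_1^+$. The family in Theorem~\ref{thm:structure} is a superset of $\F_2$, obtained by applying the next lemma twice.

\begin{lemma}\label{lem:compute}
Given $\F$, one can compute in polynomial time a family of $(n+|\F|)^{\Oh(1)}$ paths that contains~$\F^+$.
\end{lemma}
\begin{proof}
Let $\phi$ and $X$ be as in the definition. Guess the paths forming $X$ and the values of $\phi$ on the edges incident with $X$, of which at most $40$ are nonzero. By routing along a spanning forest of $H-X$, extend these values to a flow $\psi$ that is conserved outside $X$ and satisfies $|\psi|\le40$. This is possible because $\phi$ is a conserved extension.

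Now $\psi-\phi=\nabla h$ for an integer function $h$ with values of size $\Oh(n)$. Since $\nabla h$ vanishes on the edges incident with $X$, the function $h$ is constant on the faces incident with any one of the guessed paths. Guess these constants. The flows $\phi-\nabla g$ with $g$ admissible are then exactly the flows $\psi-\nabla h'$ that satisfy the bounds in (A2), where $h'$ is integral and has the guessed values.

We minimize $\|\psi-\nabla h'\|$ by a linear program, writing the value on each edge as a difference of two nonnegative variables. Each constraint involves one value of $h'$ or a difference of two values, and each additional variable occurs in only one equation. The matrix is therefore totally unimodular, and we find an integral optimum in polynomial time. The resulting flow has values in $\{-1,0,1\}$ and, by tightness, the same weight as $\phi$. As the weights are generic, it has the same edges. For every guess whose result consists of disjoint paths, we add all their subpaths to $\F$.
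\end{proof}

We will use the following optimality condition.

\begin{lemma}\label{lem:level}
If $\phi$ is not tight for $X$, then, possibly after reversing all paths of $\phi$, there is a set $Y$ of faces whose indicator $1_Y$ is admissible and satisfies $\|\phi-\nabla1_Y\|<\|\phi\|$.
\end{lemma}
\begin{proof}
Let $g$ be admissible with $\|\phi-\nabla g\|<\|\phi\|$. Write $g=\sum_ig_i$, where the $g_i$ are the functions $\mathbf 1[g\ge t]$ and $-\mathbf 1[g\le-t]$ for integers $t\ge1$. For any two faces $f,f'$, the differences $g_i(f)-g_i(f')$ all lie between $0$ and $g(f)-g(f')$. Hence each $g_i$ is admissible. A convex function that vanishes at $0$ is superadditive on numbers of the same sign. Applying this on every edge gives
\[\sum_i\bigl(\|\phi-\nabla g_i\|-\|\phi\|\bigr)\le\|\phi-\nabla g\|-\|\phi\|<0 .\]
Take a negative term, and reverse $\phi$ if its $g_i$ is nonpositive.
\end{proof}

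\subsection{Caps and windows}

For the rest of the section, fix $S,T,Z$ as in Theorem~\ref{thm:structure} and let $C$ be the shortest separating cycle. Its two \emph{sides} are closed discs $D_1$ and $D_2$. For $s\in\{1,2\}$ we write $\bar s=3-s$.

The \emph{spoke} of a vertex $x$ is the shortest path from $x$ to $V(C)$, and its last vertex is the \emph{foot} of $x$. The spokes form a forest with one vertex of $C$ in each tree, and every spoke stays on one side.

For each $z\in Z$, start in a face at $z$ and walk from face to face across edges outside the forest. Stop at the first face $\tau_z$ with a vertex whose foot differs from the foot of $z$. Such a walk exists because a forest does not disconnect the sphere. We call the feet of the vertices of $\tau_z$ \emph{special}. There are at least two of them, and one is the foot of $z$. The \emph{arcs} of $C$ are the single special vertices and the paths that remain when all special vertices are deleted. There are at most $6r$ arcs.

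Distinct vertices $x,y$ of $C$ are \emph{$s$-adjacent} if they are the feet of the ends of an edge in $D_s$. That edge and the two spokes form an $x$--$y$ path, called a \emph{chord}. Chords with four distinct ends are disjoint. Consequently,
\begin{equation}\label{eq:noncross}
\text{two disjoint pairs of $s$-adjacent vertices do not alternate along $C$.}
\end{equation}
An \emph{$s$-link} is a pair of $s$-adjacent vertices in different arcs.

\paragraph{Caps.}
Let $I$ be a nonempty subpath of $C$ consisting of inner vertices of an arc. Suppose that all $s$-links with an end in $I$ lead to the same arc. We enclose $I$ on side $s$ by a disc with at most two chords on its boundary; see Figure~\ref{fig:cap}.

Let $y_1,\dots,y_m$ be the vertices of the path $C-I$ that are $s$-adjacent to a vertex of $I$, in their order on $C-I$. Then $y_1$ and $y_m$ are the ends of $C-I$. We claim that $y_a$ and $y_{a+1}$ are $s$-adjacent for every $a$. Call an edge of $D_s$ \emph{mixed} if exactly one of its ends has its foot in $I$. Every triangle of $D_s$ has zero or two mixed edges, and $C$ has exactly two. These two are therefore joined by a sequence of mixed edges in which consecutive edges share a triangle. Recording the foot outside $I$ for each edge gives a sequence from $y_1$ to $y_m$ in which consecutive terms are equal or $s$-adjacent. By~\eqref{eq:noncross}, no step jumps over any $y_a$. This proves the claim.

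Suppose first that $I$ has $s$-links. Their other ends form a block $y_i,\dots,y_j$. Put $u=y_{i-1}$, $v=y_i$, $v'=y_j$, and $u'=y_{j+1}$. The \emph{floor} is the $u$--$u'$ subpath of the arc of $I$. The \emph{ceiling} is the $v$--$v'$ subpath of the other arc. The \emph{frame} is the union of a $u$--$v$ chord and a $u'$--$v'$ chord.

If $I$ has no $s$-links, let $u,u'$ be the two consecutive vertices of $y_1,\dots,y_m$ that lie on different sides of $I$ in its arc. The floor is defined as before, the ceiling is empty, and the frame is a $u$--$u'$ chord.

In both cases, the vertices of $I$ are inner vertices of the floor. Floor, ceiling, and frame form a cycle, once we discard any common edges of the two chords when $v=v'$. The \emph{cap} $\Omega(I,s)$ is the closed disc in $D_s$ bounded by this cycle. The inner vertices of the ceiling are called \emph{exposed}.

\begin{figure}[t]
\centering
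\begin{tikzpicture}
\fill[black!8] (0,0)--(1.5,1.5)--(4.5,1.5)--(6,0)--cycle;
\draw (-1,0)--(7,0) node[right]{$C$};
\draw (-1,1.5)--(7,1.5) node[right]{$C$};
\draw[dashed,thick] (0,0)--(1.5,1.5) (6,0)--(4.5,1.5);
\draw[line width=2.5pt] (1.8,0)--(4.2,0);
\node[below] at (0,0){$u$}; \node[below] at (6,0){$u'$}; \node[below] at (3,0){$I$};
\node[above] at (1.5,1.5){$v$}; \node[above] at (4.5,1.5){$v'$};
\node at (3,0.75){$\Omega(I,s)$};
\end{tikzpicture}
\caption{A cap. The floor runs from $u$ to $u'$, the ceiling runs from $v$ to $v'$, and the frame is dashed.}
\label{fig:cap}
\end{figure}

\begin{lemma}\label{lem:cap}
Let $\Omega=\Omega(I,s)$ have floor $F$.
\begin{enumerate}
\item[(a)] The cap contains all faces of $D_s$ incident with $I$. Every vertex of $\Omega$ has its foot on the floor or on the ceiling.
\item[(b)] No inner vertex of $F$ outside $I$ is an end of an $s$-link.
\item[(c)] If a path $Q$ in $\Omega$ joins the ends of $F$ and has no inner vertex on the frame, then $Q\sd F$ is neutral.
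\end{enumerate}
\end{lemma}
\begin{proof}
The first part of (a) holds because $I$ consists of inner vertices of the floor. The spoke of a vertex of $\Omega$ meets the boundary of $\Omega$, and all boundary vertices have their feet on the floor or the ceiling. This gives the second part. A link as in (b) would alternate with a chord from $u$ or $u'$ to $I$, contrary to~\eqref{eq:noncross}.

For (c), write $Q\sd F=\partial Y$ with $Y$ inside $\Omega$. Suppose that $Y$ contains a terminal face, and let $z\in Z$ be a vertex of it. If $z$ is in the interior of $\Omega$, then $\tau_z$ lies in $\Omega$. Indeed, the walk to $\tau_z$ crosses only edges outside the forest whose ends have equal feet, and the boundary of $\Omega$ has no such edge. By (a), floor and ceiling then contain two special vertices. But the floor contains none and the ceiling at most one.

Thus $z$ is on the boundary of $\Omega$. Its foot is special, so it is neither on the floor nor exposed. Hence $z$ is on the frame and not on $Q\cup F$. All faces at $z$ then belong to $Y$, although one of them is outside $\Omega$. This is a contradiction.
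\end{proof}

\paragraph{Windows.}
We next record which parts of $C$ face each other. Represent the vertices $x$ of $C$ by disjoint closed intervals $J_x$ of positive length on a circle $\mathbb S$, in the same cyclic order. For every $s$-link $xy$, draw a straight segment from a point of $J_x$ to a point of $J_y$. By~\eqref{eq:noncross}, we can make the segments of each side $s$ pairwise disjoint.

The $s$-links between two given arcs form a \emph{corridor}. Contracting the arcs turns the corridors of one side into the edges of a simple outerplanar graph, so there are $\Oh(r)$ corridors. For a corridor, let $K$ and $K'$ be the smallest intervals of $\mathbb S$ along its two arcs that contain the ends of its segments. We call them its \emph{banks}. A segment of side $s$ that starts in $K$ must end in $K'$, so all banks of one side are disjoint.

Define an involution $\sigma_s$ on the union of the banks of side $s$. For each corridor, it exchanges $K$ and $K'$ by an orientation-reversing homeomorphism that exchanges the two ends of every segment. For $W\subseteq\mathbb S$, we write $\sigma_sW$ for the image of the part of $W$ on which $\sigma_s$ is defined.

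The \emph{breakpoints} are the ends of all banks, together with one point of $J_x$ for every end $x$ of an arc. There are $\Oh(r)$ of them. A \emph{window} is a possibly empty interval of $\mathbb S$ without breakpoints. For each $s$, a window $W$ lies in one bank of side $s$ or avoids all of them, so $\sigma_sW$ is an interval. For any interval $W$, let $I(W)$ be the subpath of $C$ formed by the vertices $x$ with $J_x\subseteq W$. If $W$ is a window, then $I(W)$ and $I(\sigma_sW)$ do not meet the same arc.

\begin{lemma}\label{lem:window}
If $W$ is a window and $I(W)\neq\emptyset$, then $\Omega(I(W),s)$ is defined for both $s$, and its exposed vertices lie in $I(\sigma_sW)$.
\end{lemma}
\begin{proof}
The path $I(W)$ contains no end of an arc. The segments of its $s$-links have an end in $W$, so they belong to one corridor. If there are any, the interval $\sigma_sW$ meets $J_v$ and $J_{v'}$, and so contains $J_x$ for every exposed $x$.
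\end{proof}

\subsection{Proof of correctness}

A \emph{stack} is either a single nonempty path $I(W)$ for a window $W$, or a pair of nonempty paths $I(W)$ and $I(\sigma_tW)$ where $W$ and $\sigma_tW$ are windows. A stack has two \emph{directions}.
\begin{itemize}
\item For a single path $I$, a direction is a choice of a side $s$. We put $\Omega=\Omega(I,s)$. All objects with a superscript minus below are then empty.
\item For a pair, a direction names one path the \emph{front} $I$ and the other the \emph{rear} $I^-$. We put $\Omega=\Omega(I,\bar t)$ and $\Omega^-=\Omega(I^-,t)$. By Lemma~\ref{lem:window}, the exposed vertices of $\Omega^-$ lie in $I$.
\end{itemize}
Let $F$ and $F^-$ be the floors of $\Omega$ and $\Omega^-$. The \emph{linkage of the stack} is obtained by extending each path by one edge of $C$ at both ends and orienting it so that its cap is on the left. The two directions give opposite orientations.

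Let $X_0$ consist of the ends of this linkage and the frames of both caps of each path of the stack. It is a union of at most $20$ paths of $\F_0$ and has at most $20$ vertices on $C$. So if the linkage is tight for $X_0$, the paths of the stack belong to $\F_1$. The next lemma describes what happens otherwise.

\begin{lemma}\label{lem:push}
Suppose that the linkage of a stack is not tight for a set $X\supseteq X_0$. Then, for one of the two directions, there are paths $Q$ in $\Omega$ and $Q^-$ in $\Omega^-$, with the same ends as $F$ and $F^-$, such that
\begin{enumerate}
\item[(i)] neither path has an inner vertex on the frame of its cap;
\item[(ii)] no vertex of $I\cup I^-$ lies on both paths;
\item[(iii)] the edges of $Q^-$ and the edges of $Q$ outside the ceiling of $\Omega$ have total weight less than $w(F)+w(F^-)$;
\item[(iv)] $Q$ contains an exposed vertex of $\Omega$ that is not in $X\cup I^-$.
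\end{enumerate}
\end{lemma}

We call these paths a \emph{single push} or a \emph{double push}, according to the size of the stack.

\begin{proof}
Choose the direction, its linkage $\phi$, and a set $Y$ by Lemma~\ref{lem:level}. Put
\[R=F\sd\partial(Y\cap\Omega)\qquad\text{and}\qquad R^-=F^-\sd\partial(Y\cap\Omega^-).\]
The vertices of odd degree in $R$ are the ends of $F$, so $R$ contains a path $Q$ between them. Choose $Q^-\subseteq R^-$ in the same way. No face of $Y$ is incident with $X$. Hence $Q$ avoids $X\setminus F$ and $Q^-$ avoids $X\setminus F^-$, which gives (i).

Suppose that $x\in I$ lies on $Q^-$. Since $x\notin F^-$, some face of $Y\cap\Omega^-$ is incident with $x$. This face $f'$ is on the right of $\phi$, and $x\notin X$. For each face $f$ at $x$ on the left of $\phi$, condition (A2) gives $1-1_Y(f)+1_Y(f')\le1$, so $f\in Y$. By Lemma~\ref{lem:cap}(a), the set $R$ has no edge at $x$. The same argument applies to $x\in I^-$ on $Q$. This proves (ii).

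To compare weights, define for each edge $e$
\begin{align*}
\delta(e)&=|\phi(e)-\nabla1_Y(e)|-|\phi(e)|,\\
\delta'(e)&=\mathbf 1[e\in R]-\mathbf 1[e\in F]+\mathbf 1[e\in R^-]-\mathbf 1[e\in F^-].
\end{align*}
Call $e$ \emph{exceptional} if it is on the ceiling of $\Omega$ and not in $\phi$. Such an edge has $\delta(e)\ge0$. For all other edges, $\delta'(e)\le\delta(e)$:
\begin{itemize}
\item If $e$ has an end in $X$, both numbers are zero. This covers the frames.
\item Any other edge outside $C$ has both faces in the same cap or both outside the caps. Then $\delta'(e)=\delta(e)$ or $\delta'(e)=0\le\delta(e)$.
\item If $e$ is in $\phi$, with left face $f$ and right face $f'$, then $\delta(e)=1_Y(f')-1_Y(f)$. The cap with $e$ on its floor contributes $-1_Y(f)$ to $\delta'(e)$, and the other cap contributes at most $1_Y(f')$.
\item A remaining edge of $C$ is on neither ceiling, because the exposed vertices of $\Omega^-$ lie in $I$. Hence $\delta'(e)\le0\le\delta(e)$.
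\end{itemize}
On an exceptional edge, the contribution of $\Omega^-$ to $\delta'$ is at most zero, since the edge is not on the ceiling of $\Omega^-$. As $\sum_ew(e)\delta(e)<0$, we obtain
\begin{equation}\label{eq:gain}
w(Q\setminus\{\text{exceptional edges}\})+w(Q^-)<w(F)+w(F^-).
\end{equation}
This implies (iii).

Finally, suppose that (iv) fails. Then $Q$ meets $C$ only in $F\cup I^-$, and in particular it has no exceptional edge. The path $Q^-$ meets $C$ only in $F^-\cup I$. The two paths lie on different sides of $C$, so they are disjoint by (ii). Replacing $F$ by $Q$ and $F^-$ by $Q^-$ therefore gives a cycle. It is separating by Lemma~\ref{lem:cap}(c) and shorter than $C$ by~\eqref{eq:gain}, a contradiction.
\end{proof}

We now show that three parallel parts of $C$ admit only a bounded number of pushes.

\begin{lemma}\label{lem:three}
Let $E$ be a window such that $\sigma_1E$ and $\sigma_2E$ are disjoint windows. Then $I(E)$ is composed of at most $193$ paths from $\F_1$.
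\end{lemma}
\begin{proof}
Repeatedly remove from $I(E)$ the shortest prefix that is not in $\F_1$. Each such prefix is composed of two paths from $\F_1$, one of them a single vertex. If the process stops after at most $96$ steps, we are done. Otherwise there are $97$ disjoint windows $W\subseteq E$ with $I(W)\notin\F_1$.

For each such $W$, Lemma~\ref{lem:push} with $X=X_0$ gives a single push for $I(W)$, on some side $t$. By (iv) and Lemma~\ref{lem:window}, $I(\sigma_tW)$ is nonempty. Hence $I(W)$ and $I(\sigma_tW)$ form a stack, and Lemma~\ref{lem:push} gives a double push for it. For some $25$ of the windows, both $t$ and the direction of the double push are the same. We keep only these.

\smallskip\noindent\emph{The three paths.}
Let $E^0\in\{E,\sigma_tE\}$ be the window that contains the fronts of the double pushes. Put $E^-=\sigma_tE^0$ and $E^+=\sigma_{\bar t}E^0$. Then $E^-$ and $E^+$ are disjoint. For $E^0=E$ this is the hypothesis. For $E^0=\sigma_tE$, applying $\sigma_{\bar t}$ to a common point would give a point of $\sigma_{\bar t}E\cap\sigma_tE$. Thus
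\[P^-=I(E^-),\qquad P^0=I(E^0),\qquad P^+=I(E^+)\]
are disjoint paths. Fix a left-to-right order on $E^0$ and transfer it to $E^-$ and $E^+$ by the involutions. Our windows give intervals $W^0_1,\dots,W^0_{25}$ of $E^0$ from left to right, with images $W^-_j$ and $W^+_j$.

The single push with index $j$ uses a cap on side $t$, with its floor in $P^-$ or $P^0$. The double push uses the cap of $I(W^-_j)$ on side $t$ and the cap of $I(W^0_j)$ on side $\bar t$. By (iv), all three paths $I(W^*_j)$ are nonempty, and each of the two corridors has a segment with an end in $W^0_j$.

For $3\le j\le23$, the floors and ceilings of the caps with index $j$ lie strictly between $I(W^*_{j-2})$ and $I(W^*_{j+2})$ on the respective paths $P^*$. To see this, take a link of the relevant corridor whose segment has its ends in the intervals with index $j-1$. Its two vertices are strictly between the paths with indices $j-2$ and $j$. The floor does not extend beyond this link by Lemma~\ref{lem:cap}(b). The ceiling does not extend beyond it because segments do not cross. The same holds on the right.

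By Lemma~\ref{lem:cap}(a), caps with different indices from $\{3,7,11,15,19,23\}$ are therefore disjoint.

\smallskip\noindent\emph{Surgery.}
Take two of these indices $j<j'$ and pushes of the same kind at both, with paths $Q_j$ and $Q_{j'}$. Follow $Q_j$ from its left end $a$ to its first vertex $b$ on the ceiling. Follow $Q_{j'}$ from its right end $a'$ to its first vertex $b'$ on the ceiling. Delete the $a$--$a'$ subpath and the $b$--$b'$ subpath of the respective paths $P^*$, and insert the two paths just followed. For double pushes, also replace the two rear floors by the paths $Q^-_j$ and $Q^-_{j'}$.

All inner vertices of the inserted paths that lie on $C$ have been deleted, and the inserted paths are disjoint by (ii). So the result is a union of disjoint cycles. It has smaller weight by (iii).

The change is a symmetric difference of neutral sets. For the rear floors, this is Lemma~\ref{lem:cap}(c). The closed walk through $a,b,b',a'$ lies on one side of $C$, and none of its vertices has a special foot. It therefore avoids the spokes of $Z$. These spokes connect all terminal faces to the other side of $C$, so the edge set of the walk, taken modulo two, is neutral.

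\smallskip\noindent\emph{A shorter cycle.}
Perform the surgery with the single pushes at $11$ and $15$. Since $\sigma_t$ reverses orientation, $C$ traverses one of $P^-$ and $P^0$ from left to right and the other from right to left. We thus obtain two cycles. One contains the remaining left parts of $P^-$ and $P^0$, and the other contains their right parts.

The path $P^+$ lies on one of these cycles. If it lies on the left one, perform the surgery with the double pushes at $19$ and $23$. Otherwise use the double pushes at $3$ and $7$. In either case, the deleted subpaths of $P^0$ and $P^+$ belong to different cycles, so the result is a single cycle. It is separating and shorter than $C$, a contradiction.
\end{proof}

The disjointness assumption of Lemma~\ref{lem:three} fails when two arcs spiral around each other. This is the reason for passing from $\F_1$ to $\F_2$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
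By Lemma~\ref{lem:compute}, it suffices to show that $C$ is composed of $\Oh(r)$ paths from $\F_2$. Remove from $\mathbb S$ the breakpoints and their images under all compositions of at most three of the maps $\sigma_1,\sigma_2$. This leaves $\Oh(r)$ intervals $U$. Each $U$ is a window, and so are its images under these compositions. The paths $I(U)$ cover all but $\Oh(r)$ vertices of $C$. We show that each nonempty $I(U)$ belongs to $\F_2$.

Put $U'=\sigma_1U$. The sets $\sigma_2U\setminus U'$ and $\sigma_2U'\setminus U$ consist of at most four intervals $E$ in total. Each satisfies the hypothesis of Lemma~\ref{lem:three}. Indeed, for the first set, $\sigma_2E$ is contained in $U$ while $\sigma_1E$ is disjoint from $U$. For the second set, the same holds with $U'$ in place of $U$. The set
\[X_1=\bigl(I(\sigma_2U)\setminus I(U')\bigr)\cup\bigl(I(\sigma_2U')\setminus I(U)\bigr)\]
consists of the paths $I(E)$ and at most four further vertices. It is therefore a union of at most $776$ paths of $\F_1$. It is also disjoint from $I(U)\cup I(U')$.

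Consider the stack formed by $I(U)$ and, if it is nonempty, $I(U')$. Put $X=X_0\cup X_1$. By Lemma~\ref{lem:window}, in either direction every exposed vertex of $\Omega$ lies in $X\cup I^-$. So Lemma~\ref{lem:push}(iv) cannot hold, and the linkage is tight for $X$. The set $X$ is a union of at most $796$ paths of $\F_1$ and has at most $20$ vertices on the linkage. Hence $I(U)\in\F_2$.
\end{proof}

\section{Weighted Two-Sets Cut-Uncut parameterized by face cover}\label{sec:algorithm}

It remains to select the paths and join them into a cycle. We use a form of the Voronoi separators of Marx and Pilipczuk~\cite{voronoi}, and include a proof along the lines of Lipton and Tarjan~\cite{lipton}. It uses two standard facts about triangulations. First, a vertex set that separates two vertices contains a cycle that has them on different sides. Second, for any spanning tree and any nonnegative vertex weights, some fundamental cycle has at most two thirds of the weight strictly on each side~\cite{lipton}.

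\begin{lemma}\label{lem:separator}
Let $P_1,\dots,P_\ell$ be disjoint paths in a triangulation $H$ with generic weights. There is a union $R$ of $\Oh(\sqrt\ell)$ of these paths and $\Oh(\sqrt\ell)$ shortest paths such that the other paths $P_i$ avoid $R$ and each component of $H-R$ contains at most $2\ell/3$ of them.
\end{lemma}
\begin{proof}
Join every vertex to $\bigcup_iP_i$ by its shortest path. Together with the $P_i$, these paths form $\ell$ disjoint trees, called \emph{cells}. A path inside the cell of $P_i$ is covered by $P_i$ and two shortest paths in that cell. It therefore suffices to find a separator made of $\Oh(\sqrt\ell)$ paths, each inside one cell.

Choose a root vertex. Give each cell, and each of its vertices, a \emph{level}: its distance from the cell of the root after all cells are contracted. Extend the cells to a spanning tree by joining each cell of positive level to a cell of the previous level. Put one token on each $P_i$. Let $xy$ be an edge whose fundamental cycle has at most $2\ell/3$ tokens strictly on each side, where the level of $x$ is at most that of $y$.

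Let $j$ be strictly between $0$ and the level of $x$, and let $\ell_j$ be the number of cells of level $j$. The vertices of level $j$ contain a cycle separating the root from $x$. Extend the cells of this level to a maximal spanning forest of the graph they induce. The cycle is a sum modulo two of fundamental cycles of that forest, so one of those, say $C_j$, also separates the root from $x$. Its vertices are covered by at most $\ell_j$ paths inside cells.

Put $\lambda=\lceil\sqrt\ell\rceil$. Take the cycles $C_j$ for all $j$ in a residue class modulo $\lambda$ with $\sum_j\ell_j\le\lambda$. They are nested and divide the sphere into open regions. On the tree paths from the root to $x$ and to $y$, vertices of level less than $j$ are on the root's side of $C_j$, and vertices of level greater than $j$ are on the other side. Hence each tree path meets each region in at most $\lambda+2$ cells.

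Add to the separator the parts of the two tree paths in these cells, for the region with the most tokens. A remaining component either lies in another region, which has at most $\ell/2$ tokens, or avoids the fundamental cycle of $xy$.
\end{proof}

\begin{lemma}\label{lem:assemble}
Let $H$ be an $n$-vertex triangulation with generic weights, let $\F$ be a family of paths, and let every dart have an integer cost of either sign. For $N\ge1$, one can find in time $(n+|\F|)^{\Oh(\sqrt N)}$ a directed cycle that costs no more than any directed cycle composed of at most $N$ paths from $\F$.
\end{lemma}
\begin{proof}
Add all subpaths and all single vertices to $\F$, and try every number $N'$ of paths with $3\le N'\le\min\{n,N+2\}$. A \emph{piece} is an oriented path of $\F$ together with a dart leaving its last vertex. We look for pieces of minimum total cost, indexed by $\mathbb Z_{N'}$, whose paths are disjoint and where the dart of piece $i$ enters the first vertex of piece $i+1$. Begin by guessing piece $0$.

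A subproblem consists of a set $U$ of available vertices and a set $L$ of unassigned indices. The pieces whose indices are cyclically next to $L$ are already fixed. We solve it as follows. Guess the set $R$ that Lemma~\ref{lem:separator} gives for the paths with indices in $L$ in an optimal solution. This means guessing $\Oh(\sqrt{|L|})$ indices with their pieces, and $\Oh(\sqrt{|L|})$ shortest paths. Check that the paths of the new pieces are disjoint, lie in $U$, and fit all their assigned neighbors.

Each maximal run of remaining indices has to form a path in $H[U\setminus R]$. Its first vertex is determined by the preceding piece, so we know its component. Distribute the runs to the components. Discard the guess if a first vertex is unavailable or a component receives more than $2|L|/3$ indices. Otherwise solve the components independently, and return the best result over all guesses.

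Every returned solution is valid, and the correct guess preserves an optimum. With $M=n+|\F|$, the running time satisfies $\tau(\ell)\le M^{\Oh(\sqrt\ell)}\,\tau(\lfloor2\ell/3\rfloor)$. Hence $\tau(N)=M^{\Oh(\sqrt N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the terminals are not all in one component of $G$, the optimum is zero or there is no solution, and we can tell which. Otherwise delete the other components and all loops, and merge parallel edges by adding their weights. This does not increase $r$. We compute $r$ in time $2^{\Oh(\sqrt r)}n^{\Oh(1)}$ as in~\cite{source}, using~\cite{alber}.

We may restrict attention to bonds. Given a feasible cut $(A,B)$, let $A'$ be the component of $G[A]$ containing $S$, and let $B'$ be the component of $G-A'$ containing $T$. Then $(V(G)\setminus B',B')$ is a feasible bond that cuts a subset of the same edges. So we look for a shortest cycle of $G^*$ that separates the faces corresponding to $S$ from those corresponding to $T$.

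Let $H$ be the second barycentric subdivision of $G^*$. It is a triangulation with $\Oh(n)$ vertices that contains a subdivision of $G^*$. Put the weight of each edge of $G^*$ on one of its parts and weight zero on the others. Give every other edge of $H$ a weight larger than the total weight of $G^*$. To make the weights generic, number the edges $e_1,\dots,e_m$ and replace $w(e_i)$ by $2^{m+1}w(e_i)+2^i$.

The faces of the cover form a set $Z$ of $r$ vertices of $G^*$. Represent each terminal by a triangle of $H$ that lies in its face of $G^*$ and has a vertex in $Z$. If the instance is feasible, the shortest separating cycle of $H$ corresponds to an optimal bond. By Theorem~\ref{thm:structure}, it is composed of $\Oh(r)$ paths from a family that we can compute.

We express separation by costs, as in~\cite{park}. Give charge $|T|$ to each triangle of $S$, charge $-|S|$ to each triangle of $T$, and charge zero to the others. The charges sum to zero. Using a spanning tree of the dual of $H$, we can thus find a flow $\alpha$ such that, for every face, the sum of $\alpha$ over the darts with that face on their left equals its charge. The sum of $\alpha$ along a directed cycle is the total charge on its left. It is at most $|S||T|$, with equality exactly when $S$ is on the left and $T$ is on the right.

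Apply Lemma~\ref{lem:assemble} with $N=\Oh(r)$ and costs $w-\Lambda\alpha$, where $\Lambda>w(E(H))$. If the instance is feasible, the result is the shortest separating cycle. If the result is not separating, or leaves the subdivision of $G^*$, we report that there is no solution.
\end{proof}

\section{Hardness}\label{sec:hard}

An instance of \textsc{Binary CSP} has $q$ variables with values in $\{\pm1\}^b$ and a list of forbidden pairs of values for each pair of variables. Theorem~\ref{thm:hard} follows from the next lemma.

\begin{lemma}\label{lem:reduction}
An instance of \textsc{Binary CSP} can be transformed in time $(q2^b)^{\Oh(1)}$ into an equivalent instance of the decision version of \CU{} on an unweighted planar graph with $\Theta(q^2b)$ terminals.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Finding a clique of size $q$ in a graph with $\nu$ vertices is an instance with $b=\lceil\log_2\nu\rceil$. We get $b\le k=\Oh(q^2b)$. If $s(b)\ge q^2$, then $2^{k/s(k)}=\nu^{\Oh(1)}$ and the assumed algorithm runs in polynomial time. Otherwise $\nu$ is bounded by a computable function of $q$, and we use brute force. This proves (i).

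A formula with $m$ clauses is an instance with $q=m$ and $b=2$: select one literal from each clause and forbid contradictory pairs. Here $k=\Oh(m^2)$ and $n=m^{\Oh(1)}$, which gives (ii).
\end{proof}

We prove Lemma~\ref{lem:reduction} in three steps.

\subsection{Rows and states}

We first arrange the instance as an array with entries $y(t,a)\in\{\pm1\}$, for $t\in[q]$ and $a\in[2qb]$. Each \emph{line} $t$ consists of $q$ blocks, and block $j$ holds two words $\mu_{t,j}$ and $\nu_{t,j}$ of length $b$. \emph{Equalities} $y(t,a)=y(t+1,a)$ make $\nu_{t,j}$ independent of $t$. The other constraints are \emph{forbidden patterns} on at most $4b$ consecutive entries of a line. They enforce $\mu_{t,j}=\mu_{t,j+1}$ and $\mu_{t,t}=\nu_{t,t}$, and that $(\mu_{t,j},\nu_{t,j})$ is allowed for the variables $t\ne j$. The instance is satisfiable exactly when such an array exists.

Next we introduce \emph{rows} $0,\dots,3q$, from top to bottom. Rows $3t-2$ and $3t-1$ belong to line $t$. Between any two consecutive rows there is a pair of \emph{twin doors} for each $a\in[2qb]$, in the order of $a$. A row has one \emph{column} for each door at its top or bottom. The columns for the same $a$ are consecutive and form a \emph{group}. We fix their order and \emph{tie} some adjacent columns.
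\begin{itemize}
\item In row $3t-1$, the order in a group is top, top, bottom, bottom. The two middle columns are tied.
\item In all other rows it is top, bottom, top, bottom, with the missing doors omitted in rows $0$ and $3q$. The first two columns are tied in every group of row $3t-2$. They are tied in group $a$ of row $3t$ if the array has the equality $y(t,a)=y(t+1,a)$.
\end{itemize}

Let $\theta_p=1$ if the door of column $p$ is at the bottom of its row, and $\theta_p=-1$ otherwise. A \emph{state} $x$ gives each column a value $x_p\in\{\pm1\}$. Column $p$ is \emph{served} if $x_p=\theta_p$. A \emph{setting} gives each door a value in $\{\pm1\}$, with opposite values on twins. A state is
\begin{itemize}
\item \emph{legal} if, for some setting, every served column has the value of its door;
\item \emph{paired} if, for some setting, every column has the value of its door;
\item \emph{valid} if it is paired and tied columns have equal values.
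\end{itemize}
In a legal state, at most one of the two columns of each door is served. The state is paired if and only if exactly one is served for every door.

In a valid state, corresponding groups in the two rows of a line read
\begin{equation}\label{eq:groups}
(z,z,-z,-z)\qquad\text{and}\qquad(z,-z,-z,z)
\end{equation}
for the same $z$. Setting $y(t,a)=(-1)^tz$ gives a bijection between valid states and arrays that satisfy the equalities.

\subsection{Tests}

A \emph{test} on the columns $i,\dots,j$ of a row is a word $u_{i-1},\dots,u_{j+1}$ over $\{\pm1\}$. Given a state $x$, delete every letter $u_p$ with $p\in[i,j]$ and $u_p=x_p$. Let $\ch(u,x)$ be the number of sign changes in the remaining word, and put
\[\cost(u,x)=\ch(u,x)+2\,\bigl|\{p\in[i,j]: x_p=\theta_p=-u_p\}\bigr|.\]

\begin{lemma}\label{lem:tests}
In time $(q2^b)^{\Oh(1)}$ one can compute an integer $\kappa$ and a multiset $\T$ of tests, each on at most $16b$ columns, such that a legal state has total cost at most $\kappa$ if and only if it is valid and its array has no forbidden pattern.
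\end{lemma}
\begin{proof}
For a test $u$, let $m_{a,c}=\mathbf 1[x_p=u_p\text{ for all }p\in[a,c]]$. Two consecutive remaining letters $u_p,u_{p'}$ contribute $(u_{p'}-u_p)^2/4$ to $\ch(u,x)$. Write $u_{p'}-u_p$ as a telescoping sum and expand the square. This gives
\[\ch(u,x)=\frac14\sum_{p=i-1}^{j}(u_{p+1}-u_p)^2+\frac12\sum_{i\le a\le c\le j}(u_a-u_{a-1})(u_{c+1}-u_c)\,m_{a,c}.\]
Thus $\cost(u,x)$ is a constant plus a combination of the $m_{a,c}$ with even coefficients of absolute value at most $4$. If $i<j$, $u_{i-1}=-u_i$, and $u_{j+1}=-u_j$, we call $u$ the \emph{standard test} for $u_i,\dots,u_j$. Its coefficient of $m_{i,j}$ is $-2u_iu_j$. We build three multisets.

\emph{Pairing.} The \emph{unit test} $(-\theta_p,\theta_p,-\theta_p)$ on column $p$ costs $2\cdot\mathbf 1[x_p\ne\theta_p]$. Let $\T_1$ consist of all unit tests. Among legal states, its cost attains its minimum $\kappa_1$ exactly on the paired ones. On paired states, the unit tests of $p$ and of the column of the twin door in the same row give both $2\cdot\mathbf 1[x_p=1]$ and $2\cdot\mathbf 1[x_p=-1]$. So they can cancel any term $\pm2m_{p,p}$ up to a constant.

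\emph{Ties.} For tied columns $p,p+1$, take the standard tests for $(1,-1)$ and $(-1,1)$, and cancel their one-column terms by unit tests. On paired states, the resulting multiset $\T_2$ costs a constant $\kappa_2$ plus twice the number of violated ties.

\emph{Patterns.} We claim that for every pattern on $e$ consecutive entries of a line, and for either sign, some $2^{\Oh(e)}$ tests have total cost $\text{const}\pm2\cdot\mathbf 1[\text{the pattern occurs}]$ on valid states. For $e=1$, one unit test suffices.

Let $e\ge2$. In each of the two rows of the line, the pattern determines a word $u_i,\dots,u_j$, where $i$ is the last column of its first group and $j$ is the first column of its last group. The pattern occurs exactly when $m_{i,j}=1$. By~\eqref{eq:groups}, the product $u_iu_j$ has opposite signs in the two rows. Take the standard test in the row that gives the required sign.

Every other $m_{a,c}$ in this test is the indicator of a pattern on a proper subinterval of the entries, and we cancel it by induction. Each subinterval arises from at most $16$ pairs $(a,c)$. The number of tests therefore satisfies $f(e)\le1+32\sum_{d=1}^{e-1}(d+1)f(e-d)$, so $f(e)=2^{\Oh(e)}$. This proves the claim. Applying it to all forbidden patterns gives a multiset $\T_3$ that, on valid states, costs a constant $\kappa_3$ plus twice the number of forbidden patterns that occur.

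Choose $M$ larger than the cost of $\T_2\cup\T_3$ on every state; each test costs $\Oh(b)$. Let $\T$ consist of $M^2$ copies of $\T_1$, $M$ copies of $\T_2$, and one copy of $\T_3$. Put $\kappa=M^2\kappa_1+M\kappa_2+\kappa_3$. All costs are nonnegative and $\kappa_2,\kappa_3<M$, so the lemma follows.
\end{proof}

\subsection{The graph}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Take $\T$ and $\kappa$ from Lemma~\ref{lem:tests}. We may assume $\kappa\ge0$, as otherwise the instance is unsatisfiable. We first build a weighted graph.

\smallskip\noindent\emph{Construction.}
Draw a row with columns $1,\dots,L$ as the rectangle $[\frac12,L+\frac12]\times[-2,2]$. Column $p$ has its door at $d_p=(p,-2\theta_p)$ and a terminal at $c_p=(p,0)$. The terminal belongs to $S$ if $\theta_p=1$ and to $T$ otherwise. Draw the segment $c_pd_p$, called the \emph{finger} of $p$. Also draw the vertical \emph{dividers} across the rectangle at the abscissas $\frac12,\frac32,\dots,L+\frac12$.

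For a test $u$ on $[i,j]$ and for a state $x$, define the heights
\[\eta_u(p)=3u_{i-1}10^{i-1-p}+\sum_{a=i}^pu_a10^{a-p},\qquad \eta_x(p)=\sum_{a=\max\{1,p-16b\}}^px_a10^{a-p}.\]
They lie strictly between $-2$ and $2$ and have the signs $u_p$ and $x_p$. The \emph{curve of $u$} is the polygonal line that starts at $(i-\frac14,2u_{i-1})$, visits $(p-\frac14,\eta_u(p))$ and $(p+\frac14,\eta_u(p))$ for $p=i,\dots,j$, and ends at $(j+\frac14,2u_{j+1})$. The \emph{curve of $x$} visits the points $(p\pm\frac14,\eta_x(p))$ for all $p$, from left to right, and is extended horizontally to both sides of the rectangle. Draw the curves of all tests in $\T$ and of all states. The latter consist of only $2^{\Oh(b)}$ different segments per column.

For $p\in[i,j]$, let $a$ be the last index in $[i,p]$ with $u_a\ne x_a$, or $a=i-1$ if there is none. Then $\eta_u(p)-\eta_x(p)$ has the sign $u_a$. Therefore the curves of $u$ and $x$ cross exactly $\ch(u,x)$ times. The curve of $u$ crosses the finger of $p\in[i,j]$ exactly when $u_p=-\theta_p$.

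Triangulate the rectangle so that everything drawn is a union of edges, and take the barycentric subdivision. Its vertices correspond to the open cells of the triangulation, and a connected union of cells induces a connected subgraph. The weight of an edge is the number of tests in $\T$ whose curve contains it, plus $\kappa+1$ if it lies on a divider.

Deleting the doors splits the top and bottom sides into paths, called \emph{posts}. Contract each top post to a terminal in $S$ and each bottom post to a terminal in $T$. When we analyze a cut, we think of the posts as uncontracted and monochromatic. Identify the two copies of each door. For each pair of twin doors, add one terminal in $S$ and one in $T$, both adjacent to exactly these two doors. Finally, join the rightmost top posts of consecutive rows around the right side, and the leftmost bottom posts around the left side. These additional edges have weight zero.

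The graph is planar, has size $(q2^b)^{\Oh(1)}$, and has $\Theta(q^2b)$ terminals. The budget is $\beta=\kappa+(\kappa+1)\Delta$, where $\Delta$ is the number of dividers.

\smallskip\noindent\emph{From a state to a cut.}
Let $x$ be a valid state of cost at most $\kappa$. In each row, put the points on or above the curve of $x$ into $A$ and the others into $B$. Then move the finger of every served column, including its ends, to the other part of the cut. Every terminal is now in the correct part. The door $d_p$ is in $A$ exactly when $x_p=1$, so the two copies of each door agree.

Apart from the moved fingers, each row has one connected region of $A$, containing its top posts, and one connected region of $B$, containing its bottom posts. The edges around the sides connect these regions across the rows. A moved finger is attached at its door to the corresponding region of the neighboring row, where the column of that door is not served. The two terminals between twin doors each have a neighbor in their own part. Hence the cut is feasible. It crosses each divider once and the curve of each test $u$ exactly $\cost(u,x)$ times, so its weight is at most $\beta$.

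\smallskip\noindent\emph{From a cut to a state.}
Let $(A,B)$ be a feasible cut of weight at most $\beta$. Each divider joins a top post to a bottom post, so the budget forces it to contain exactly one cut edge. The tests then contribute at most $\kappa$.

Consider a column $p$ with $\theta_p=1$. The other case is symmetric, with top and bottom, $A$ and $B$, and the signs exchanged. The \emph{box} of $p$ is the closed rectangle between its two dividers. The vertices of $A$ on its boundary, other than $d_p$, form a path containing the top side. Let $K$ be the component of $A$ within the box that contains this path. If $c_p\in K$, put $x_p=-1$. Otherwise put $x_p=1$. In the second case, the component $K'$ of $c_p$ within the box contains $d_p$, because $c_p$ is connected to the rest of $S$.

Give a door the value $1$ if it is in $A$ and $-1$ otherwise. The terminals between twins force opposite values, so this is a setting. It shows that $x$ is legal.

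Let $u$ be a test that includes column $p$, with $u_p\ne x_p$, and let $\gamma$ be the part of its curve in the box. Both ends of $\gamma$ are on the boundary of the box and differ from $d_p$.
\begin{itemize}
\item If $u_p=1$, then $c_p\in K$ and $\gamma$ separates $c_p$ from $(p,2)$. So $\gamma$ contains a vertex of $A$.
\item If $u_p=-1$, then $p$ is served and $\gamma$ separates $c_p$ from $d_p$. So $\gamma$ meets $K'$. Its ends are not in $K'$, and hence it visits $B$, $A$, and $B$ in this order.
\end{itemize}
Read $A$ as $1$ and $B$ as $-1$. The curve of $u$ starts with $u_{i-1}$, ends with $u_{j+1}$, and shows all undeleted letters in order. It has two additional changes for each undeleted letter in a served column. Thus it contains at least $\cost(u,x)$ cut edges. The total cost of $x$ is at most $\kappa$, so the instance is satisfiable by Lemma~\ref{lem:tests}.

\smallskip\noindent\emph{Removing the weights.}
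Let $\Lambda$ exceed the number of edges. Replace each edge of weight $w$ by $\Lambda w+1$ parallel paths of length two, and use the budget $\Lambda(\beta+1)-1$. The new instance is equivalent. All weights were $(q2^b)^{\Oh(1)}$, so it has the required size.
\end{proof}

\section{Applications}\label{sec:applications}

The family in Theorem~\ref{thm:structure} does not depend on $S$ and $T$. We can therefore use it when the sides of the terminals are not known in advance. \textsc{Generalized Network Diversion} asks for a minimum-weight bond that separates two vertices $s,t$ and contains $k$ prescribed edges. Bentert et al.~\cite{source} solve the unweighted planar case in randomized time $8^kn^{\Oh(1)}$.

\begin{corollary}
On connected simple planar graphs with nonnegative integer weights, the following problems can be solved deterministically in time $n^{\Oh(\sqrt k)}$, for $k\ge1$:
\begin{enumerate}
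\item[(a)] finding a shortest cycle through $k$ prescribed vertices or edges;
\item[(b)] \textsc{Generalized Network Diversion} with $k$ prescribed edges.
\end{enumerate}
\end{corollary}
\begin{proof}
Build a triangulation $H$ as in the proof of Theorem~\ref{thm:main}, from $G$ in (a) and from $G^*$ in (b). Represent a prescribed edge by a subdivision vertex on it, and represent $s$ and $t$ by triangles. We seek the shortest cycle $C$ of $H$ that visits the $k$ prescribed vertices and, in (b), separates $s$ from $t$.

For the analysis, choose an edge of $C$ at each prescribed vertex. Divide the faces of these edges, together with $s$ and $t$ in (b), into two sets according to their side of $C$. Every cycle separating these sets contains the chosen edges, so $C$ is the shortest such cycle. By Theorem~\ref{thm:structure}, it is composed of $\Oh(k)$ paths from $\F$.

Apply Lemma~\ref{lem:assemble} with costs $w$, reduced by $\Lambda>w(E(H))$ on every dart leaving a prescribed vertex. In (b), also subtract $\Lambda\alpha$, where $\alpha$ represents charges $1$ and $-1$ on $s$ and $t$. If $C$ exists, it is the cycle of minimum cost.
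\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have solved \textsc{Weighted} \CU{} on plane graphs deterministically in time $n^{\Oh(\sqrt r)}$, and we have excluded the running time $2^{o(k)}n^{\Oh(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$. The constant in our exponent is large, and we made no attempt to reduce it. The following questions are not settled here.
\begin{enumerate}
\item Can arbitrary weights be handled in time $f(k)\,n^{\Oh(1)}$? Theorem~\ref{thm:main} answers the question of~\cite{source} on weights and randomization with a polynomial for each fixed $k$, but its degree grows with $k$.
\item Is there an algorithm with running time $2^{\Oh(\sqrt{k\log n})}n^{\Oh(1)}$? It would imply both $2^{\Oh(k)}n^{\Oh(1)}$ and $n^{\Oh(\sqrt k)}$, and our reduction does not exclude it.
\item Does Theorem~\ref{thm:structure} have an analogue for bonds on surfaces of bounded genus? The last step of Lemma~\ref{lem:three} uses that a bond corresponds to a single cycle.
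\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{aftereth} Ajaykrishnan E S, D. Lokshtanov, S. Saurabh, and J. Xue, \emph{After ETH: Subexponential parameterized algorithms for undirected paths and cycles}, arXiv:2612.13406, 2026.
\bibitem{alber} J. Alber, H. L. Bodlaender, H. Fernau, T. Kloks, and R. Niedermeier, \emph{Fixed parameter algorithms for dominating set and related problems on planar graphs}, Algorithmica 33 (2002).
\bibitem{anthropic} Anthropic, \emph{A $2^{o(n)}$ time algorithm for 3-SAT}, preprint, October 2026.
\bibitem{source} M. Bentert, P. G. Drange, F. V. Fomin, P. A. Golovach, and T. Korhonen, \emph{Two-sets cut-uncut on planar graphs}, ICALP 2024; arXiv:2305.01314.
\bibitem{diversion} M. Bentert, P. G. Drange, F. V. Fomin, and S. Simonnes, \emph{Planar network diversion}, arXiv:2502.16714, 2025.
\bibitem{landscape} M. Bentert, F. V. Fomin, F. Hauser, and S. Saurabh, \emph{The parameterized complexity landscape of two-sets cut-uncut}, arXiv:2408.13543, 2024.
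\bibitem{bezakova} I. Bez\'akov\'a and Z. Langley, \emph{Minimum planar multi-sink cuts with connectivity priors}, MFCS 2014.
\bibitem{biedl} T. Biedl, \'E. Colin de Verdi\`ere, F. Frati, A. Lubiw, and G. Rote, \emph{Finding a shortest curve that separates few objects from many}, arXiv:2504.03558, 2025.
\bibitem{chambers} E. W. Chambers, J. Erickson, and A. Nayyeri, \emph{Homology flows, cohomology cuts}, SIAM J. Comput. 41 (2012).
\bibitem{gahlawat} H. Gahlawat, A. Rathod, and M. Zehavi, \emph{(Almost-)optimal FPT algorithm and kernel for $T$-Cycle on planar graphs}, arXiv:2504.19301, 2025.
\bibitem{gray} C. Gray, F. Kammer, M. L\"offler, and R. I. Silveira, \emph{Removing local extrema from imprecise terrains}, Comput. Geom. 45 (2012).
\bibitem{karpov} N. Karpov, M. Pilipczuk, and A. Zych-Pawlewicz, \emph{An exponential lower bound for cut sparsifiers in planar graphs}, IPEC 2017; arXiv:1706.06086.
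\bibitem{khuller} S. Khuller, J. Naor, and P. Klein, \emph{The lattice structure of flow in planar graphs}, SIAM J. Discrete Math. 6 (1993).
\bibitem{kisfaludi} S. Kisfaludi-Bak, J. Nederlof, and E. J. van Leeuwen, \emph{Nearly ETH-tight algorithms for planar Steiner tree with terminals on few faces}, ACM Trans. Algorithms 16 (2020).
\bibitem{kleinmarx} P. N. Klein and D. Marx, \emph{A subexponential parameterized algorithm for Subset TSP on planar graphs}, SODA 2014.
\bibitem{lipton} R. J. Lipton and R. E. Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math. 36 (1979).
\bibitem{voronoi} D. Marx and M. Pilipczuk, \emph{Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams}, ACM Trans. Algorithms 18 (2022).
\bibitem{mpp} D. Marx, M. Pilipczuk, and M. Pilipczuk, \emph{On subexponential parameterized algorithms for Steiner tree and directed Subset TSP on planar graphs}, FOCS 2018.
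\bibitem{molter} H. Molter, \emph{Running-time lower bounds under FPT $\ne$ W[1]}, arXiv:2611.26080, 2026.
\bibitem{openai} OpenAI, \emph{The exponential time hypothesis is false}, preprint, October 2026.
\bibitem{pandey} S. Pandey and E. J. van Leeuwen, \emph{Planar multiway cut with terminals on few faces}, SODA 2022; arXiv:2506.23399.
\bibitem{park} J. K. Park and C. A. Phillips, \emph{Finding minimum-quotient cuts in planar graphs}, STOC 1993.
\bibitem{zhao} J. Zhao and M. Xiao, \emph{Algorithms for minimum-sum disjoint paths in undirected graphs}, arXiv:2612.20867, 2026.
\end{thebibliography}

\end{document}
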